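\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[All intersection numbers in reduced spaces]{A Residue Formula for All Intersection Numbers in Quasi-Hamiltonian Reduced Spaces}
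\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffrey and Song stated an iterated residue formula for the intersection numbers of those classes on a quasi-Hamiltonian reduced space which lie in the image of the Kirwan map. Meinrenken treated, by Fourier series, further classes which exist under an exactness hypothesis. In general all these classes together do not generate the cohomology. We construct an explicit algebra which maps onto the cohomology of any regular reduced space of a compact quasi-Hamiltonian space, and we prove a finite residue formula for the integral of each of its elements. This determines the whole cohomology ring. The formula has a term for every fixed manifold of a regular element of the Cartan subalgebra. We show that the deepest fixed manifolds, which are the only ones in the formula of Jeffrey and Song, do not determine the intersection numbers, even for a simply connected group.
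\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega,\Phi)$ be a compact quasi-Hamiltonian $G$-space \cite{AMM}, and let $M_c$ be its reduced space at a regular value $c$. Alekseev, Meinrenken and Woodward \cite{AMW1} expressed the integrals over $M_c$ of classes coming from $H_G^*(M)$ as infinite sums over weights. Jeffrey and Song \cite[Theorem 5.5]{JS} stated a finite formula for the same integrals in terms of iterated residues, following the work of Jeffrey and Kirwan \cite{JK2} on moduli of vector bundles. Their sum runs over the components $F$ of the fixed sets of subtori $S$ of the maximal torus $T$ such that $T/S$ acts locally freely on $F$. We call these the \emph{deepest} fixed manifolds.

Neither formula determines the ring $H^*(M_c)$, because the Kirwan map need not be onto. Bott, Tolman and Weitsman \cite{BTW} found the missing generators when $G$ is simply connected and the odd generators of $H_G^*(G)$ pull back to zero on $M$. Meinrenken \cite{Me} extended the series of \cite{AMW1} to classes of this type, and so proved Witten's formulas for moduli spaces of flat bundles. Our aim is a finite residue formula for every cohomology class of $M_c$, with no such hypothesis.

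There are three new results. First, we adjoin $r=\dim T$ commuting variables $u_j$ to the Cartan complex of $M$, and show that the cohomology of the enlarged complex always maps onto $H^*(M_c)$ (Theorem \ref{t:onto}). Second, we compute the integral of every class of this complex by iterated residues (Theorem \ref{t:main}, the main result). Third, we examine which fixed manifolds are needed. Our formula has terms which are absent from that of \cite{JS}, and without them it already fails for the two-sphere (Example \ref{x:sphere}). These terms can always be localized further, to fixed manifolds on which no nontrivial circle acts in a Hamiltonian way (Proposition \ref{p:ess}). But no formula using only restrictions to the deepest fixed manifolds can hold in general. Example \ref{x:mcduff} shows this for $G=SU(2)\times SU(2)$; in the same example the classes treated in \cite{AMW1,JS,Me} do not generate $H^*(M_c)$. We do not treat singular values of $\Phi$.

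Several ingredients are borrowed. The use of Poincar\'e duals and periodicity goes back to \cite{JK2}. The abelianization in Section 3 is Meinrenken's \cite{Me}, and the twisted differential on $G$ is taken from \cite{AMW1,Me}. The distribution in Section 4 is a twisted Duistermaat--Heckman distribution \cite{JK1}, used on a covering space as in Loizides \cite{Lo}. The relation between fixed point terms and multiple Bernoulli series appears in \cite{JS,Lo,LM}; indeed, for classes not involving $u$ our formula can be obtained by applying Szenes' theorem to the series of \cite{AMW1}, one fixed manifold at a time. What is new in the proof is the treatment of arbitrary dependence on $u$, by localization with coefficients in a module of exponential polynomials.

The rest of this section fixes conventions and recalls Szenes' theorem. Section 2 constructs the algebra, Section 3 passes to the maximal torus, and Section 4 expands intersection numbers in Fourier series. The residue formula is proved in Section 5 and compared with \cite{JS} and \cite{Me} in Section 6. Section 7 contains examples.

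\subsection{Group-valued moment maps}

Let $G$ be a compact connected Lie group with an invariant inner product on $\fg$. Let $\Lambda\subset\ft$ be the kernel of $\exp$. We regard roots and weights as elements of the dual lattice $\Lambda^*\subset\ft$, and we put $\cD(X)=\prod_{\gamma>0}\ip\gamma X$, the product of the positive roots. Volumes of tori are Riemannian.

Cohomology has complex coefficients. The Cartan differential is $d_G=d-\iota(X_M)$, where $X_M(x)=\frac d{dt}|_{t=0}\exp(tX)x$. Equivariant Euler classes are restrictions of Thom classes, so that a plane of weight $\gamma$ has Euler class $\pm\ip\gamma X$. In an integral over the quotient by a locally free action, each component is weighted by the reciprocal of the order of its generic stabilizer.

Let $\theta,\bar\theta$ be the left and right Maurer--Cartan forms. An invariant polynomial $p$ on $\fg$ defines a closed equivariant form for the conjugation action \cite{J,Me}:
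\begin{equation}\label{e:b}
b_p(X)=\int_0^1\Big\langle\nabla p\Big((1-s)X+s\Ad_{g^{-1}}X+\tfrac12s(1-s)[\theta,\theta]\Big),\theta\Big\rangle\,ds .
\end{equation}
Its ordinary part $b_p(0)$ is the transgression of $p$. For $X\in\ft$ its pull-back to $T$ is $\ip{\nabla p(X)}\theta$. For $p=\frac12|X|^2$ it is
\[
\chi_G=\chi+\tfrac12\ip{\theta+\bar\theta}X,\qquad \chi=\tfrac1{12}\ip\theta{[\theta,\theta]}.
\]

\begin{defn}
A \emph{quasi-Hamiltonian $G$-space} is a $G$-manifold $M$ with an equivariant map $\Phi:M\to G$ and an invariant 2-form $\omega$ satisfying $d_G\omega=-\Phi^*\chi_G$ and $\ker\omega\cap\ker d\Phi=0$.
\end{defn}

This is equivalent to the definition in \cite{AMM}; see \cite{BC}. Throughout, $M$ is compact, $c\in T$ is a regular value of $\Phi$, and $K$ is the centralizer of $c$. Then $K$ acts locally freely on $\Phi^{-1}(c)$, and $M_c=\Phi^{-1}(c)/K$ is an orbifold with a symplectic form $\omega_c$ \cite{AMM}. We discard the components of $M$ which miss $\Phi^{-1}(c)$.

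\begin{lemma}\label{l:norm}
For the purpose of computing all intersection numbers on $M_c$, one may assume that $G=G'\times Z$, with $G'$ simply connected and $Z$ a torus, and that the inner product is rational on $\Lambda$.
\end{lemma}

\begin{proof}
Take a finite cover $\hat G=G'\times Z$ of $G$, of degree $n$, and a lift $\hat c$ of $c$. The fibre product $\hat M=M\times_G\hat G$ is a quasi-Hamiltonian $\hat G$-space whose level set at $\hat c$ is $\Phi^{-1}(c)$. Hence $H^*(M_c)$ is the subring of $\pi_0(K)$-invariants in $H^*(\hat M_{\hat c})$, and integrals over $M_c$ are $n/|\pi_0(K)|$ times those over $\hat M_{\hat c}$.

Write $\chi_G^B$ for the form $\chi_G$ defined by an invariant symmetric bilinear form $B$. Transgression is defined over $\QQ$, so the $B$ for which $\Phi^*\chi_G^B$ is exact form a rational subspace. Choosing primitives linearly in $B$, we find a rational inner product $B$, as close as we like to the given one, with
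\[
d_G\big(\omega_B+B(\psi,X)\big)=-\Phi^*\chi^B_G .
\]
Here $\omega_B$ is close to $\omega$ and the equivariant map $\psi:M\to\fg$ is close to $0$, in the $C^\infty$ topology. The homotopy $\Phi_s=\Phi\exp(s\psi)$ gives
\[
\Phi_1^*\chi_G^B-\Phi^*\chi_G^B=d_G\big(\omega_0+\tfrac12B((1+\Ad_\Phi)\psi,X)\big)
\]
with $\omega_0$ a small 2-form. The 0-form part of $d_GB(\Phi^*\theta,\psi)$ is $B((1-\Ad_\Phi)\psi,X)$. Therefore $\omega_1=\omega_B-\omega_0-\frac12dB(\Phi^*\theta,\psi)$ satisfies $d_G\omega_1=-\Phi_1^*\chi_G^B$. The kernel condition is open, so $(M,\omega_1,\Phi_1)$ is quasi-Hamiltonian for $B$. Since $c$ is a regular value of every $\Phi_s$, the oriented orbifold $M_c$ is unchanged.
\end{proof}

We make both assumptions from now on; in particular $K$ is connected. The second step of the proof may change the class of $\omega_c$. This does no harm, because we shall integrate all classes.

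Let $\mathfrak A\subset\ft$ be the product of the open fundamental alcove of $G'$ with $\fz$. After conjugation, $c=\exp\xi_0$ with $\xi_0\in\overline{\mathfrak A}$. The cross-section $\Sigma=\Phi^{-1}(\exp\mathfrak A)$ is symplectic \cite{AMM}, and $d\Phi$ identifies its normal spaces with $\ft^\perp$. Orient $\ft^\perp$ so that its Euler class is $\cD$. By \cite{AMW2}, $M$ has a volume form which along $\Sigma$ is the product of the symplectic volume form, a constant volume form on $\ft^\perp$, and the pull-back of a nowhere zero function on $\exp\mathfrak A$. So we may orient $M$ compatibly with $T_xM\cong T_x\Sigma\oplus\ft^\perp$.

Fix a small $\epsilon\in\ft$ with $\xi_0+\epsilon\in\mathfrak A$. Let $\cD_K$ be the product of the roots of $K$ which are positive on $\epsilon$, and let $W_K$ be the Weyl group of $K$. Orient $\Phi^{-1}(c)/T$ like the nearby symplectic quotient $\Phi^{-1}(c\exp\epsilon)/T$. The symplectic class of the latter restricts on the fibres $K/T$ of $\Phi^{-1}(c)/T\to M_c$ to the characteristic class $\ip\epsilon{-X}$. These fibres therefore have Euler class $\cD_K(-X)$, and integration over them gives Martin's formula \cite{Ma}:
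\begin{equation}\label{e:martin}
\int_{M_c}a=\frac1{|W_K|}\int_{\Phi^{-1}(c)/T}\cD_K(-X)\,a,\qquad a\in H^*(M_c).
\end{equation}

\subsection{Szenes' theorem}

Let $V$ be a Euclidean space of dimension $k$, let $L\subset V$ be a lattice with dual $L^*$, and fix a coset $\nu_0+L$. Let $\Delta$ be a finite spanning set of pairwise non-proportional nonzero vectors in $\QQ L$. A point of $V_\CC$ is \emph{regular} if no element of $\Delta$ vanishes on it. Let $R_\Delta$ be the ring of rational functions with no poles at regular points. A \emph{wall} is a translate by a point of $\nu_0+L$ of a hyperplane spanned by elements of $\Delta$.

For an ordered basis $\sigma=(\sigma_1,\dots,\sigma_k)$ taken from $\Delta$, let $C_\sigma$ be the cone it generates and $|\sigma|$ the volume of its parallelepiped. Put
\[
\Res^\sigma=\Res_{Z_1=0}\cdots\Res_{Z_k=0},\qquad Z_j=\ip{\sigma_j}X .
\]
This functional vanishes on derivatives. A set $OB$ of ordered bases is a \emph{diagonal basis} if the fractions $1/\prod_j\ip{\sigma_j}X$, $\sigma\in OB$, are a basis for the span of all such fractions and the $\Res^\sigma$ are the dual basis. Diagonal bases exist \cite{Sz}. When $k=0$, $OB$ consists of the empty basis and $\Res^\sigma$ is the identity.

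Choose positive multiples $\sigma'_j\in L$ of the $\sigma_j$. For $\xi$ on no wall,
\begin{equation}\label{e:cone}
\sum_{\nu\in(\nu_0+L)\cap(\xi+C_\sigma)}e^{\ip\nu X}
=\frac{\sum_{\nu\in(\nu_0+L)\cap(\xi+\sum_j[0,1)\sigma_j')}e^{\ip\nu X}}{\prod_j(1-e^{\ip{\sigma_j'}X})}.
\end{equation}
Sums over cones always denote such meromorphic continuations. If the summand is multiplied by a polynomial or an exponential in $\nu$, the finite expression on the right is differentiated or translated in $X$.

\begin{theorem}[Szenes \cite{Sz}; see also \cite{BV,BBV}]\label{t:sz}
For $f\in R_\Delta$, the following distributions in $\xi$ agree on the complement of the walls:
\[
\sum_{\substack{a\in2\pi iL^*\\ a\ \mathrm{regular}}}f(a)e^{\ip a{\nu_0-\xi}}
=\sum_{\sigma\in OB}\frac{\vol(V/L)}{|\sigma|}\Res^\sigma\Big(f(X)\sum_{\nu\in(\nu_0+L)\cap(\xi+C_\sigma)}e^{\ip{\nu-\xi}X}\Big).
\]
\end{theorem}

\section{Construction}

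Choose homogeneous generators $p_1,\dots,p_r$ of the invariant polynomials, such that $p_1,\dots,p_m$ are orthonormal coordinates on $\fz$ and the others are polynomials on $\fg'$. Write $b_j=b_{p_j}$. Introduce even variables $u_j$ of degree $2\deg p_j-2$, and put $\ip zu=\sum_{j\le m}p_j(z)u_j$ for $z\in\fz_\CC$.

\begin{defn}
The algebra $\cA_K(M)$ consists of the finite sums
\[
\alpha=\sum_{z\in\fz_\CC}e^{\ip zu}\alpha_z(X,u),\qquad\alpha_z\in\Omega_K(M)[u_1,\dots,u_r],
\]
with differential $D=d_K+\sum_j\Phi^*b_j\,\partial/\partial u_j$. The algebra $\cA_T(M)$ is defined in the same way.
\end{defn}

If $G$ is semisimple there are no exponentials. Each $b_j$ pulls back to zero on the point $c$. So restricting to $\Phi^{-1}(c)$ and setting $u=0$ defines a ring homomorphism
\[
\kappa:H(\cA_K(M))\longrightarrow H_K^*(\Phi^{-1}(c))=H^*(M_c).
\]
On cocycles independent of $u$ it is the Kirwan map.

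\begin{theorem}\label{t:onto}
The map $\kappa$ is onto.
\end{theorem}

\begin{proof}
We use the following result of Bott, Tolman and Weitsman \cite[Theorem 2 and Section 3]{BTW}. For a compact quasi-Hamiltonian space, the $G$-equivariant cohomology of the space of pairs $(x,\gamma)$, with $\gamma$ a path from $e$ to $\Phi(x)$, restricts onto $H^*_G(\Phi^{-1}(e))$. Apply it to the fusion product of $M$ with the conjugacy class of $c^{-1}$, which is $G/K$. It says that
\begin{equation}\label{e:btw}
H_K^*(P)\to H_K^*(\Phi^{-1}(c))\quad\text{is onto,}
\end{equation}
where $P$ is the space of pairs $(x,\gamma)$ with $\gamma$ a path of Sobolev class $H^1$ from $c$ to $\Phi(x)$.

Let $P'$ be the analogous space formed with the $G'$-components alone. It is a Hilbert manifold which fibres over $M$ with fibre $\Omega G'$. A path in $Z$ with given end points is determined, up to a contractible choice, by a logarithm of their ratio. Hence $P$ is equivariantly homotopy equivalent to a covering of $P'$ with group $\Gamma=\Lambda\cap\fz$. We regard $u_1,\dots,u_m$ as the coordinates of this logarithm.

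\emph{Step 1: a finite-dimensional local system suffices.} The Borel construction of $P'$ has the homotopy type of a complex with finitely many cells in each dimension. So $H^K_*(P)$ is the homology of a complex $C_*$ of finitely generated free $\CC[\Gamma]$-modules. By \eqref{e:btw}, $H_n^K(\Phi^{-1}(c))$ injects into $Q_n=C_n/\partial C_{n+1}$. By Krull's intersection theorem, $\bigcap_JJQ_n=0$, where $J$ runs over the ideals of finite codimension. As $H_*^K(\Phi^{-1}(c))$ has finite total dimension, it injects into $H_*(C/JC)$ for some such $J$, and then also for every smaller one.

The functions on $\Gamma$ which annihilate $J$ are exponential polynomials. After shrinking $J$, they are exactly the restrictions of the elements of a space
\[
E=\bigoplus_ze^{\ip zu}\,\CC[u_1,\dots,u_m]_{\le N},
\]
where the sum is finite and the $z$ define distinct characters of $\Gamma$. Thus $E=(\CC[\Gamma]/J)^*$ is a local system on $P'$, pulled back from $M$. Dually, evaluation at $u=0$ maps $H_K^*(P';E)$ onto $H_K^*(\Phi^{-1}(c))$. The group $H^*_K(P';E)$ is computed by $\Omega_K(P')\otimes E$ with differential $d_K+\sum_{j\le m}\Phi^*b_j\,\partial/\partial u_j$.

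\emph{Step 2: a model for $P'$.} The map $\gamma\mapsto\gamma^{-1}\dot\gamma$ identifies the paths in $G'$ with our fixed initial point $K$-equivariantly with a Hilbert space. For $j>m$, the radial homotopy operator gives an equivariant primitive $a_j$ of the pull-back of $b_j$ by the end point map. It vanishes on the constant path. Sending $u_j$ to $a_j$ defines a cochain map
\begin{equation}\label{e:model}
\Omega_K(M)[u_{m+1},\dots,u_r]\otimes E\longrightarrow\Omega_K(P')\otimes E,
\end{equation}
compatible with the two maps to $\Omega_K(\Phi^{-1}(c))$. The left side is a subcomplex of $\cA_K(M)$, so it remains to show that \eqref{e:model} is a quasi-isomorphism.

This is the usual Eilenberg--Moore model of a pulled back fibration, and can be checked directly. Filtering by polynomial degree in $X$ reduces the assertion to the non-equivariant one. The Mayer--Vietoris sequence for a finite good cover of $M$ reduces it to a contractible open set, and hence to a point. There it is Borel's theorem that $H^*(\Omega G')$ is the polynomial ring on the classes $a_j$, which transgress to the exterior generators $b_j(0)$ of $H^*(G')$.
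\end{proof}

\section{Equivariant Poincar\'e dual}

The set $\Phi^{-1}(T)$ may be singular, so we replace it by a Thom form. Let $B\subset\ft^\perp$ be a small ball about $0$, such that $(t,\zeta)\mapsto t\exp\zeta$ identifies $T\times B$ with an open set $U\subset G$, and such that $c\exp B$ consists of regular values. Let $\pi:U\to T$ be the projection, and let $h$ be the radial homotopy operator. For $b\in\Omega_T(U)$ closed, $hb$ pulls back to zero on $T$ and
\begin{equation}\label{e:h}
d_Thb=b-\pi^*(b|_T).
\end{equation}
The form $\varpi=h\chi_G$ is an ordinary 2-form, because $\theta$ and $\bar\theta$ take the radial vector field into $\ft^\perp$. For the same reason $hb_j=0$ for $j\le m$. Let $\tau\in\Omega_T(U)$ be the pull-back of a compactly supported equivariant Thom form of $B$. It pulls back to $\cD(X)$ on $T$.

Put
\[
N=\Phi^{-1}(U),\qquad\phi=c^{-1}(\pi\circ\Phi):N\to T,\qquad\vartheta=\phi^*\theta,\qquad\omega'=\omega+\Phi^*\varpi .
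\]
Then $\phi$ is $T$-invariant, and \eqref{e:h} gives
\begin{equation}\label{e:ab}
d_T\omega'=-\ip\vartheta X .
\end{equation}
Consider equivariant forms on $N$ which depend on a further variable $\mu\in\ft$, with the differential $D'=d_T+\ip\vartheta{\partial_\mu}$. For $\alpha\in\cA_T(M)$, let $\varrho(\alpha)$ be the result of the substitution
\[
u_j\longmapsto\ip{\nabla p_j(X)}\mu+\Phi^*hb_j .
\]
It takes $e^{\ip zu}$ to $e^{\ip z\mu}$, and $D'\varrho=\varrho D$ by \eqref{e:h}.

\begin{lemma}\label{l:pd}
If $\alpha\in\cA_T(M)$ is a cocycle, then $\beta=\Phi^*\tau\,\varrho(\alpha)$ is a $D'$-cocycle with compact support in $N$, and
\[
\int_{\Phi^{-1}(c)/T}\kappa(\alpha)e^{\omega}=\int_{\phi^{-1}(e)/T}\kappa(\beta|_{\mu=0})e^{\omega'}.
\]
\end{lemma}

Here and below $\kappa$ also denotes the passage from equivariant classes on a level set to classes on its quotient. The quotients $\phi^{-1}(t)/T$ are oriented so that a volume form times $\ip\Theta\vartheta^r$ orients $N$, where $\Theta$ is a connection form. For a symplectic manifold this rule gives the reduced symplectic orientation.

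\begin{proof}
The first assertion is clear. The map $\phi^{-1}(e)\to B$ induced by $\Phi$ is a submersion with zero set $\Phi^{-1}(c)$. So $\kappa(\Phi^*\tau)$ is Poincar\'e dual to $\Phi^{-1}(c)/T$, with the orientation chosen in Section 1.1. On $\Phi^{-1}(c)$ the forms $\Phi^*hb_j$ and $\Phi^*\varpi$ vanish.
\end{proof}

\section{Periodicity}

The next two results use only \eqref{e:ab}. They hold for any torus $T$ with an inner product and any oriented $T$-manifold $N$ with invariant $\phi$ and $\omega'$ satisfying that equation. Let $\beta=e^{\ip z\mu}\beta_0(X,\mu)$, where $z\in\ft_\CC$ and $\beta_0$ is a polynomial with values in the compactly supported invariant forms on $N$.

For $a\in\ft_\CC$, let $E_a$ be the space of functions $e^{-\ip a\xi}Q(\xi)$ of $\xi\in\ft$, with $Q$ a polynomial. We let the equivariant variable $X$ act on $E_a$ as $-\partial_\xi$. Then $X-a$ is locally nilpotent, so any function $P$ holomorphic near $a$ acts on $E_a$. Explicitly,
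\begin{equation}\label{e:order}
P(-\partial_\xi)\big(Q(\xi)e^{-\ip a\xi}\big)=e^{-\ip a\xi}\,\Big(e^{-\ip{\partial_X}{\partial_\mu}}P(X)Q(\mu)\Big)\Big|_{X=a,\ \mu=\xi}.
\end{equation}
In particular $d_T$ is a differential on $\Omega(N)^T\otimes E_a$.

For $\lambda\in\Lambda^*$, let $\phi^\lambda$ be the composite of $\phi$ with the character $\lambda$. Define a linear operator $\Pi_\lambda$ by
\[
\Pi_\lambda\big(\eta\,P(X)g(\mu)\big)=\phi^\lambda\,\eta\;P(-\partial_\xi)\big(g(\xi)e^{-2\pi i\ip\lambda\xi}\big),\qquad\eta\in\Omega(N)^T .
\]
It is linear over $\Omega_T(N)$, and $\Pi_\lambda\beta\in\Omega(N)^T\otimes E_a$ with $a=2\pi i\lambda-z$.

\begin{lemma}\label{l:chain}
We have $\Pi_\lambda D'=(d_T-\ip\vartheta X)\Pi_\lambda$. Hence $e^{\omega'}\Pi_\lambda\beta$ is $d_T$-closed if $D'\beta=0$.
\end{lemma}

\begin{proof}
Since $d\phi^\lambda=2\pi i\ip\vartheta\lambda\phi^\lambda$, we have $\Pi_\lambda d_T=(d_T-2\pi i\ip\vartheta\lambda)\Pi_\lambda$. The Leibniz rule gives $\Pi_\lambda\partial_\mu=(2\pi i\lambda-X)\Pi_\lambda$. Pair the second identity with $\vartheta$ and add it to the first. The last assertion follows from \eqref{e:ab}.
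\end{proof}

\begin{prop}\label{p:fourier}
Suppose that $D'\beta=0$ and that $\phi$ is a submersion along $\phi^{-1}(e)$. For $\xi$ near $0$ put
\[
I(\xi)=\int_{\phi^{-1}(\exp\xi)/T}\kappa(\beta|_{\mu=\xi})e^{\omega'} .
\]
Then $I$ is smooth, and as distributions near $0$,
\begin{equation}\label{e:fourier}
I(\xi)=\frac1{(\vol T)^2}\sum_{\lambda\in\Lambda^*}\int_Ne^{\omega'}\Pi_\lambda\beta .
\end{equation}
\end{prop}

\begin{proof}
On the covering $\widetilde N=\{(x,\mu):\phi(x)=\exp\mu\}$ we have $d\mu=\vartheta$. So $\beta$ becomes a $d_T$-closed equivariant form, on whose support $\mu$ is proper. For a test function $f$ on $\ft$ and an equivariant form $\gamma=\sum\gamma_iP_i(X)$ on $\widetilde N$, put $\gamma\cdot f=\sum\gamma_i\,(P_i(\partial)f)(\mu)$. We compute $\int_{\widetilde N}e^{\omega'}\beta\cdot f$ in two ways.

First, sum over the sheets. Poisson summation and integration by parts give
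\begin{multline*}
\sum_{\exp\mu=\phi(x)}g(\mu)(P(\partial)f)(\mu)\\
=\frac1{\vol T}\sum_\lambda\phi^\lambda(x)\int_\ft f(\xi)P(-\partial_\xi)\big(g(\xi)e^{-2\pi i\ip\lambda\xi}\big)\,d\xi,
\end{multline*}
uniformly in $x$. So the integral is $\vol T$ times the right side of \eqref{e:fourier}, paired with $f$.

Second, let $\iota_i$ be the contractions for an orthonormal basis of $\ft$. By \eqref{e:ab},
\[
e^{\omega'}(d_T\gamma)\cdot f=d\big(e^{\omega'}\gamma\cdot f\big)-\sum_i\iota_i\big(e^{\omega'}(X_i\gamma)\cdot f\big).
\]
Hence the integral does not change when $\beta$ is altered by $d_T\gamma$, provided $\mu$ is proper on the support of $\gamma$. If $f$ is supported near $0$, we may work on the open set where $\phi$ is a submersion. There $T$ acts locally freely, by \eqref{e:ab}, and we choose a connection $\Theta$. Cartan's homotopy \cite{GS}, which does not increase supports, replaces $\beta$ by a basic form $\beta_1$. The form $\omega'-\ip\Theta\vartheta$ is also basic, so only the top power of $\ip\Theta\vartheta$ contributes to the integral. Integrating along the orbits, then along the quotients, and last over $\mu$, we obtain
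\[
\int_{\widetilde N}e^{\omega'}\beta_1f(\mu)=\vol T\int_\ft I(\xi)f(\xi)\,d\xi .
\]
This also exhibits $I$ as a fibre integral for a submersion, so it is smooth.
\end{proof}

We need the Atiyah--Bott--Berline--Vergne theorem with coefficients and with a twist.

\begin{lemma}\label{l:loc}
Let $M$ be a compact oriented $T$-manifold, let $a\in\ft_\CC$, and let $M^a$ be the zero set of $a_M$. Let $E$ be a module over the polynomials in $X$ on which $X-a$ is locally nilpotent.
\begin{enumerate}
\item If $\zeta\in\Omega_T(M)$ is odd and closed, restriction from $\Omega(M)^T\otimes E$ to $\Omega(M^a)^T\otimes E$ is a quasi-isomorphism for $d_T-\zeta$.
\item If $\gamma\in\Omega(M)^T\otimes E$ is $d_T$-closed, then $\int_M\gamma=\sum_F\int_Fe_F^{-1}\gamma$. Here $F$ runs over the components of $M^a$, and $e_F$ is the $T$-equivariant Euler form of the normal bundle.
\end{enumerate}
\end{lemma}

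\begin{proof}
Let $\psi$ be the complex 1-form dual to $\bar a_M$ in an invariant metric. Then $d_T\psi$ acts as $-|a_M|^2$ plus a locally nilpotent operator. So $\psi/d_T\psi$ is a contracting homotopy on any invariant open set missing $M^a$. On a tubular neighbourhood of $M^a$, $\zeta$ differs from the pull-back of its restriction by some $d_Ty$. Conjugation by $e^y$ removes the difference, and then the radial homotopy applies. The Mayer--Vietoris sequence gives (1).

The 0-form part of $e_F(a)$ is a nonzero constant, so $e_F$ acts invertibly. The cocycle $\gamma-\sum_F(i_F)_*(e_F^{-1}\gamma|_F)$ restricts to zero in the cohomology of $M^a$. It is exact by (1), and (2) follows.
\end{proof}

We return to the situation of Section 3.

\begin{prop}\label{p:sing}
Let $\alpha=e^{\ip zu}\alpha_0\in\cA_T(M)$ be a cocycle, with $\alpha_0$ polynomial in $u$, and let $\beta=\Phi^*\tau\,\varrho(\alpha)$. If $\cD(\lambda)=0$, then $\int_Ne^{\omega'}\Pi_\lambda\beta=0$.
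\end{prop}

\begin{proof}
Put $a=2\pi i\lambda-z$ and $\delta=d_T-\chi_G-\ip z\theta$. We claim that $(\Omega(G)^T\otimes E_a,\delta)$ is acyclic. Filtering $E_a$ by degree, we may replace it by $\CC$, with $X$ acting as $a$. As $z$ is central, the zero set of $a_G$ is the centralizer $G_\lambda$, which is connected and not abelian. By Lemma \ref{l:loc}(1) we may restrict to $G_\lambda$, where the differential is $d-\chi-2\pi i\ip\lambda\theta$.

By averaging, this complex is a direct summand of the complex of all forms on a finite cover $G_1\times T_1$ of $G_\lambda$, where $G_1\ne1$ is semisimple and $T_1$ is a torus. Filter by form degree. The cohomology of $d-2\pi i\ip\lambda\theta$ is the tensor product of $H^*(G_1)$ with a twisted cohomology group of $T_1$. The next differential is multiplication by $-[\chi]$. It is acyclic, because $[\chi]$ is one of a set of generators of the exterior algebra $H^*(G_1)$. This proves the claim.

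The operators $\varrho$ and $\Pi_\lambda$ make sense on $U$ itself, with $\Phi$ replaced by the identity, and they satisfy the same identities there. For a multi-index $I$ put
\[
k_I=e^\varpi\,\Pi_\lambda\big(\tau\varrho(e^{\ip zu}u^I)\big)\in\Omega(G)^T\otimes E_a,
\]
extended by zero outside $U$. Lemma \ref{l:chain} and \eqref{e:h} give $\delta k_I=\sum_jI_jb_jk_{I-e_j}$. Thus the formal series $\sum_Ik_Iw^I/I!$ is closed for the differential $\delta-\sum_jw_jb_j$. That differential is acyclic on formal power series in $w$, by the claim and induction on the order in $w$. So there are odd elements $l_I$ with
\[
k_I=\delta l_I-\sum_jI_jb_jl_{I-e_j}.
\]

Write $\alpha_0=\sum\alpha_Iu^I$. The equation $D\alpha=0$ reads
\[
d_T\alpha_I+\Phi^*\ip z\theta\,\alpha_I+\sum_j(I_j+1)\Phi^*b_j\,\alpha_{I+e_j}=0 .
\]
Together these two equations give
\[
\sum_I\Phi^*k_I\,\alpha_I=(d_T-\Phi^*\chi_G)\sum_I\Phi^*l_I\,\alpha_I .
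\]
Multiplying by $e^\omega$, we find $e^{\omega'}\Pi_\lambda\beta=d_T\big(e^\omega\sum_I\Phi^*l_I\,\alpha_I\big)$. Its integral over $M$ is zero.
\end{proof}

\section{Residue formula for quasi-Hamiltonian spaces}

We first allow a shifted lattice and a polynomial factor in Szenes' theorem. For generic shifts the series below are the Eisenstein series of \cite{BV}; we need every shift.

\begin{lemma}\label{l:sz}
In the notation of Theorem \ref{t:sz}, let $a_0\in V_\CC$ and let $Q$ be a polynomial on $V$. On the complement of the walls,
\begin{multline*}
\sum_{\substack{a\in a_0+2\pi iL^*\\ a\ \mathrm{regular}}}f(-\partial_\xi)\big(Q(\xi)e^{\ip a{\nu_0-\xi}}\big)\\
=\sum_{\sigma\in OB}\frac{\vol(V/L)}{|\sigma|}\Res^\sigma\Big(f(X)\sum_{\nu\in(\nu_0+L)\cap(\xi+C_\sigma)}Q(\nu)e^{\ip{a_0}{\nu_0-\nu}}e^{\ip{\nu-\xi}X}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Each side, written $\mathcal B(f,Q)$, satisfies
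\[
\mathcal B(f,\xi_iQ)=\xi_i\,\mathcal B(f,Q)-\mathcal B(\partial_if,Q).
\]
On the left this is the commutator of $f(-\partial_\xi)$ with $\xi_i$. On the right it holds because $\Res^\sigma$ vanishes on derivatives. So we may take $Q=1$.

Suppose that $na_0\in2\pi iL^*$ for an integer $n\geq 1$. On $2\pi i(nL)^*$, the indicator function of $a_0+2\pi iL^*$ is $n^{-k}\sum_{l\in L/nL}e^{\ip{a-a_0}l}$. The formula then follows by applying Theorem \ref{t:sz} to the cosets $\nu_0+l+nL$ and adding.

For general $a_0$, rescale the elements of $\Delta$ by positive factors so that they lie in $L$; this changes neither side. Let $\Delta_0=\{\gamma\in\Delta:\ip\gamma{a_0}\in2\pi i\ZZ\}$. Let $\mathcal O$ be the set of $a_1\in V_\CC$ with $\ip\gamma{a_1}=\ip\gamma{a_0}$ for $\gamma\in\Delta_0$ and $\ip\gamma{a_1}\notin2\pi i\ZZ$ for $\gamma\notin\Delta_0$. It is a connected dense open subset of a complex affine space defined over $2\pi i\QQ$. For $a_1\in\mathcal O$, the set of $\lambda\in L^*$ with $a_1+2\pi i\lambda$ regular does not depend on $a_1$. The values of the elements of $\Delta$ at these points are bounded away from zero, locally uniformly in $a_1$. So the left side, paired with a test function, is holomorphic on $\mathcal O$.

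So is the right side. Its denominators are $1-e^{\ip\gamma{X-a_1}}$, and each of these is either independent of $a_1$ or nonzero at $X=0$. The two sides agree on $\mathcal O\cap2\pi i\QQ L^*$, which is dense in the real form $\mathcal O\cap iV$. Hence they agree on $\mathcal O$.
\end{proof}

Let $\cF$ be the set of all components of the zero sets $M^X$, for $X\in\ft$ with $\cD(X)\ne0$. It is finite. Each $F\in\cF$ lies in $\Phi^{-1}(T)$ and is symplectic for $\omega$ \cite[Proposition 4.4]{AMW3}. We orient $F$ by $\omega$ and its normal bundle accordingly, and we form $e_F$ with the Levi-Civita connection of an invariant metric on $M$. To $F$ we attach the following data.

\begin{itemize}
\item The space $\fs=\{X\in\ft:X_M|_F=0\}$, its orthogonal complement $\fs^\perp$ in $\ft$, and the corresponding tori $S$ and $S^\perp$. The latter is closed because the inner product is rational. We write $X=X'+X''$ for the decomposition $\ft=\fs\oplus\fs^\perp$, and put $v_F=\vol(T/S)\vol(S^\perp)$.

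\item The set $\Delta_F\subset\fs$ consisting of the weights of $S$ on the normal bundle and the restrictions of the roots, with one vector kept on each line. It spans $\fs$, since a vector killed by all normal weights acts trivially on a component of $M$. Let $OB(F)$ be a diagonal basis. Let $n_\sigma$ be the index of the lattice generated by $\sigma$ in the weight lattice of $S$.

\item The set $\Lambda_F=\{\mu':\mu\in\ft,\ c\exp\mu\in\Phi(F)\}$. By \eqref{e:ab}, $\vartheta|_F$ takes values in $\fs^\perp$, so $\Phi(F)$ lies in a coset of $S^\perp$. Hence $\Lambda_F$ is a coset of the projection $L$ of $\Lambda$ to $\fs$. For $\nu\in\Lambda_F$ and $x\in F$ there is a vector $\mu_\nu(x)\in\nu+\fs^\perp$ with $c\exp\mu_\nu(x)=\Phi(x)$. It is unique modulo $\Lambda\cap\fs^\perp$.

\item The operator $\square_F=\ip{\partial_{X''}}{\partial_{\mu''}}$.
\end{itemize}

For a form $A_0(X,\mu)$ on $F$ which is polynomial in $\mu$, the series $e^{-\square_F}A_0$ is a finite sum. For regular $X\in\fs_\CC$ and $\nu\in\Lambda_F$ define
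\begin{equation}\label{e:av}
\Av_{F,\nu}\big(e^{\ip z\mu}A_0\big)=\frac1{v_F}\int_Fe^{\omega}\,e^{\ip z{\mu_\nu}}\,\big(e^{-\square_F}A_0\big)(X,\nu)
\end{equation}
if $\ip z{\Lambda\cap\fs^\perp}\subset2\pi i\ZZ$; this condition makes $e^{\ip z{\mu_\nu}}$ a well defined function on $F$. For other $z$ put $\Av_{F,\nu}=0$, and extend linearly. If $T$ fixes $F$, then $\Av_{F,\nu}(A)$ is simply $\int_Fe^\omega A(X,\nu)$.

For $\alpha\in\cA_K(M)$, let $\alpha_F(X,\mu)$ be its pull-back to $F$, with $X\in\ft$ and $u_j=\ip{\nabla p_j(X)}\mu$. Put $\cD_c(X)=\cD(X)\cD_K(-X)$. Finally, take $\epsilon$ generic and so small that, for every $F$, the points $t\epsilon'$ with $0<t\le1$ lie on no wall of $(\Delta_F,\Lambda_F)$.

\begin{theorem}[Residue formula for all classes]\label{t:main}
Let $M$ be a compact quasi-Hamiltonian $G$-space, normalized as in Lemma \ref{l:norm}, and let $c$ be a regular value of $\Phi$. Every class in $H^*(M_c)$ is of the form $\kappa(\alpha)$ for a cocycle $\alpha\in\cA_K(M)$, and for every such cocycle
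\begin{multline}\label{e:main}
\int_{M_c}\kappa(\alpha)e^{\omega_c}=\frac1{|W_K|}\sum_{F\in\cF}\ \sum_{\sigma\in OB(F)}\frac1{n_\sigma}\\
\times\Res^\sigma\sum_{\nu\in\Lambda_F\cap(\epsilon'+C_\sigma)}e^{\ip\nu X}\,
\Av_{F,\nu}\Big(\frac{\cD_c\,\alpha_F}{e_F}\Big).
\end{multline}
\end{theorem}

The last factor is a finite sum of elements of $R_{\Delta_F}$ multiplied by exponential polynomials in $\nu$. So the sum over $\nu$ is given in closed form by \eqref{e:cone}, and the formula is finite.

\begin{proof}
The first assertion is Theorem \ref{t:onto}. For the second we may assume that $\alpha=e^{\ip zu}\alpha_0$, since $D$ preserves $z$. Apply Lemma \ref{l:pd} and Proposition \ref{p:fourier} to the cocycle $\cD_K(-X)\alpha\in\cA_T(M)$. By \eqref{e:martin}, the left side of \eqref{e:main} is $I(0)/|W_K|$.

By Proposition \ref{p:sing}, only the $\lambda$ with $\cD(\lambda)\ne0$ contribute to \eqref{e:fourier}. For these we apply Lemma \ref{l:loc}(2), with $a=2\pi i\lambda-z$, to the cocycle $e^{\omega'}\Pi_\lambda\beta$ extended by zero to $M$. The components of $M^a$ belong to $\cF$, because $M^a=M^X$ for generic $X$ in the span of the real and imaginary parts of $a$. A given $F\in\cF$ occurs exactly when $a$ lies in $\fs_\CC$ and is regular for $\Delta_F$. On $F$ the forms $\omega'$ and $\beta$ become $\omega$ and $\cD_c\alpha_F$. Writing $\cD_c\alpha_F/e_F=e^{\ip z\mu}A_0$, we obtain $I=\sum_FI_F$ with
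\begin{equation}\label{e:IF}
I_F(\xi)=\frac1{(\vol T)^2}\sum_{\substack{\lambda\in\Lambda^*\\ 2\pi i\lambda-z\in\fs_\CC\ \text{regular}}}\int_Fe^\omega\,\Pi_\lambda\big(e^{\ip z\mu}A_0\big).
\end{equation}
Each of these series converges as a distribution, since its coefficients grow at most polynomially in $\lambda$.

Fix $F$. The lattice $\Lambda\cap\fs^\perp$ is a direct summand of $\Lambda$ and spans $\fs^\perp$. So some $2\pi i\lambda-z$ lies in $\fs_\CC$ if and only if $\ip z{\Lambda\cap\fs^\perp}\subset2\pi i\ZZ$. If this fails, $I_F$ and $\Av_{F,\nu}$ both vanish. If it holds, these points $a$ form a coset $a_0+2\pi iL^*$, where $L^*=\Lambda^*\cap\fs$. Choose $\nu_0\in\Lambda_F$. On $F$ we have
\begin{equation}\label{e:phase}
\phi^\lambda=e^{\ip a{\nu_0}}e^{\ip z{\mu_{\nu_0}}},\qquad
e^{\ip z{\mu_\nu}}=e^{\ip{a_0}{\nu_0-\nu}}e^{\ip z{\mu_{\nu_0}}};
\end{equation}
the second equation follows from the first, applied to both $\nu_0$ and $\nu$. For $X\in\fs_\CC$ and $\mu\in\ft$ put
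\begin{equation}\label{e:J}
J_F(X,\mu)=\int_Fe^\omega e^{\ip z{\mu_{\nu_0}}}\big(e^{-\square_F}A_0\big)(X,\mu)=\sum_if_i(X)Q_i(\mu).
\end{equation}
Here the sum is finite, the $Q_i$ are polynomials, and $f_i\in R_{\Delta_F}$, because for $X\in\fs_\CC$ the 0-form part of $e_F(X)$ is, up to sign, the product of the normal weights.

Since $a''=0$, formula \eqref{e:order} in the variables of $\fs^\perp$ shows that the integral in \eqref{e:IF} equals
\[
\sum_if_i(-\partial_{\xi'})\big(Q_i(\xi'+\xi'')e^{\ip a{\nu_0-\xi'}}\big).
\]
Apply Lemma \ref{l:sz} with $V=\fs$, treating $\xi''$ as a parameter. We have $\vol(\fs/L)=\vol T/\vol S^\perp$ and $|\sigma|=n_\sigma/\vol S$, so
\[
\frac1{(\vol T)^2}\,\frac{\vol(\fs/L)}{|\sigma|}=\frac1{n_\sigma v_F}.
\]
Hence, for $\xi'$ off the walls,
\[
I_F(\xi)=\sum_\sigma\frac1{n_\sigma v_F}\Res^\sigma\sum_{\nu\in\Lambda_F\cap(\xi'+C_\sigma)}e^{\ip{\nu-\xi'}X}e^{\ip{a_0}{\nu_0-\nu}}J_F(X,\nu+\xi'').
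\]
Near the segment $\{t\epsilon:0<t\le1\}$ the sets $\Lambda_F\cap(\xi'+C_\sigma)$ are constant, and the right side is a polynomial in $\xi$. Since $I$ is continuous at $0$, we may add over $F$, put $\xi=t\epsilon$ and let $t\to0$. In view of \eqref{e:phase}, this gives \eqref{e:main}.
\end{proof}

Since $e^{\omega_c}$ is invertible, Poincar\'e duality on $M_c$ gives the ring structure.

\begin{corollary}
Let $\mathcal I(\alpha)$ be the right side of \eqref{e:main}. Then
\[
H^*(M_c)\cong H(\cA_K(M))\big/\{\alpha:\mathcal I(\alpha\alpha_1)=0\text{ for all }\alpha_1\in H(\cA_K(M))\}.
\]
\end{corollary}

\section{Jeffrey--Song and Meinrenken}

Let $A=e^{\ip z\mu}A_0=\cD_c\alpha_F/e_F$ as above. It is a $D'$-cocycle on $F$. We first show that the term of a deepest fixed manifold has the shape found in \cite{JS}. The argument also gives a direct proof of the relation between integrals over $F$ and over its quotient which is derived from \cite{AMW1} in \cite[Section 6]{JS}.

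\begin{prop}\label{p:deep}
If $T/S$ acts locally freely on $F$, then
\[
\Av_{F,\nu}(A)=\int_{(F\cap\Phi^{-1}(c\exp\nu))/(T/S)}\kappa_{T/S}\big(A|_{\mu=\nu}\big)\,e^\omega ,
\]
where the Kirwan map $\kappa_{T/S}$ is applied to the Taylor series in $X''$.
\end{prop}

\begin{proof}
Fix a regular $X\in\fs_\CC$. We use Section 4 for the torus $S^\perp$, the manifold $F$, and the map $\exp(-\nu)\phi:F\to S^\perp$. This map is a submersion by \eqref{e:ab}. Expand $A(X+X'',\nu+\mu'')$ in $X''$, and grade it by form degree plus twice the degree in $X''$. Each homogeneous part is a cocycle, and only finitely many contribute to either side, so Proposition \ref{p:fourier} applies. By Lemma \ref{l:loc}, only a term with $2\pi i\lambda=z''$ can be nonzero. By \eqref{e:order}, the right side of \eqref{e:fourier} at $\xi=0$ is therefore $v_F(\vol S^\perp)^{-2}\Av_{F,\nu}(A)$. Passing from $S^\perp$ to $T/S$ multiplies the integral over the quotient by $|S\cap S^\perp|=\vol S^\perp/\vol(T/S)$.
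\end{proof}

Call $F\in\cF$ \emph{essential} if $\iota(Y_F)\omega$ is not exact for any nonzero $Y\in\fs^\perp$. The deepest members of $\cF$ are essential. The terms of the inessential ones can be computed on smaller manifolds.

\begin{prop}\label{p:ess}
Suppose that $Y\in\fs^\perp$ is nonzero and $\iota(Y_F)\omega=dH$. Then the function \eqref{e:J} satisfies
\[
J_F(X,\mu)=\lim_{t\to0}\sum_{F_1}e^{tH(F_1)}\big(e^{\square_{F_1}-\square_F}J_{F_1}\big)(X+tY,\mu).
\]
Here $F_1$ runs over the components of $F^Y$, and $J_{F_1}$ is formed with the restriction of $e^{\ip z{\mu_{\nu_0}}}$. Consequently $\int_{M_c}\kappa(\alpha)e^{\omega_c}$ depends only on the pull-backs of $\alpha$ to the essential members of $\cF$.
\end{prop}

\begin{proof}
Fix a regular $X\in\fs_\CC$ and $\mu\in\ft$, and again use Section 4 for the torus $S^\perp$ acting on $F$. The form
\[
e^{t(H-\ip Y{\mu''})}A(X+X'',\mu+\mu'')
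\]
is a $D'$-cocycle, holomorphic near $X''=0$. For small $t$, apply $e^\omega\Pi_\lambda$ with $2\pi i\lambda=z''$. The result is a $d_T$-cocycle with values in $E_{tY}$. By \eqref{e:order} its value at $\xi=0$ is a constant, independent of $t$, times
\[
e^{\omega+tH}e^{\ip z{\mu_{\nu_0}}}\big(e^{-\square_F}A_0\big)(X+tY,\mu).
\]
For $t\ne0$, Lemma \ref{l:loc}(2) localizes its integral to $F^Y$. The operator $\Pi_\lambda$ commutes with division by the Euler form of $F_1$ in $F$, and the product of that form with $e_F$ is $e_{F_1}$. Letting $t\to0$ gives the formula.

Each $F_1$ belongs to $\cF$, its space $\fs_1$ strictly contains $\fs$, and $\square_{F_1}-\square_F$ differentiates only along $\fs_1$. So the last assertion follows by descending induction on $\dim\fs$.
\end{proof}

Thus the deepest fixed manifolds do suffice if, on each $F\in\cF$, every vector field $Y_F$ with a zero is Hamiltonian. Example \ref{x:mcduff} shows that some such hypothesis is needed.

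We turn to the classes of \cite{BTW,Me}. Let $q$ be a linear combination of the $p_j$, and let $u_q$ be the same combination of the $u_j$. If $d_K\omega_q=-\Phi^*b_q$ for some even equivariant form $\omega_q$, then $f_q=\omega_q+u_q$ is a cocycle. Let $t$ be a formal variable and put $p=\frac12|X|^2+tq$. For $X\in\fs_\CC$, let $\hat X\in X+t\,\fs_\CC^\perp[[t]]$ be the unique solution of $\nabla p(\hat X)\in\fs_\CC[[t]]$. Let $B_{F,\sigma}(X)$ be the sum \eqref{e:cone} over $\Lambda_F\cap(\epsilon'+C_\sigma)$.

\begin{corollary}
For $\eta\in H_K^*(M)$,
\begin{multline*}
\int_{M_c}\kappa(\eta e^{tf_q})e^{\omega_c}=\frac1{|W_K|}\sum_{F\in\cF}\sum_{\sigma\in OB(F)}\frac1{n_\sigma v_F}\\
\times\Res^\sigma\left(\frac{B_{F,\sigma}(\nabla p(\hat X))}{\det\big(\operatorname{Hess}p(\hat X)|_{\fs^\perp}\big)}
\int_F\frac{\cD_c\,\eta\,e^{\omega+t\omega_q}}{e_F}(\hat X)\right).
\end{multline*}
\end{corollary}

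\begin{proof}
The dependence on $\mu$ is through the factor $e^{t\ip{\nabla q(X)}\mu}$. On it $-\partial_{\mu''}$ acts as multiplication by $\Psi(X'')=-t(\nabla q(X+X''))''$. Abhyankar's form of Lagrange inversion \cite{BCW} states that
\[
\sum_I\frac1{I!}\,\partial^I(g\Psi^I)(0)=\frac{g(y)}{\det(1-d\Psi(y))},\qquad\text{where }y=\Psi(y).
\]
This evaluates $e^{-\square_F}$ in \eqref{e:av}, with $X+y=\hat X$. Finally, $\ip\nu X+t\ip{\nabla q(\hat X)}\nu=\ip\nu{\nabla p(\hat X)}$ for $\nu\in\fs$.
\end{proof}

This is a finite counterpart of Meinrenken's series. The denominators $1-e^{\ip{\sigma_j'}{\nabla p}}$ are of the kind found in \cite{JK2} for $SU(n)^{2g}$.

\section{Applications}

\begin{examp}
For $M=G^{2g}$, the only member of $\cF$ is $T^{2g}$, and $e_F=(\cD(X)\cD(-X))^g$. As a check of the constants, take $G=SU(2)$, with $|\gamma|^2=2$ for the positive root $\gamma$, and $c=-1$. Put $y=\ip\gamma X$. Then $\cD_c=y^2$, $n_\sigma=|W_K|=2$, $\int_Fe^\omega=2^g$ and $\Lambda_F=(\ZZ+\frac12)\gamma$. So
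\[
\int_{M_c}e^{\omega_c}=2^{g-2}\Res_{y=0}\frac{y^2}{(-y^2)^g}\,\frac{e^{y/2}}{1-e^y}.
\]
For $g=2$ this is $1/24$, the known volume $1/12$ divided by the order of the generic stabilizer.
\end{examp}

\begin{examp}\label{x:sphere}
Let $G=\RR/\ZZ$ rotate $M=S^2$, with real moment map onto $[\nu_0,\nu_1]$, where $-\frac12<\nu_0<0<\nu_1<\frac12$. The reduced space at the identity is a point. The set $\cF$ consists of the two poles and $M$. The poles contribute
\[
\Res_{X=0}\frac{e^{\nu_1X}-e^{(\nu_0+1)X}}{X(1-e^X)}=1-(\nu_1-\nu_0),
\]
and $M$ contributes its area $\nu_1-\nu_0$. The contribution of the poles varies with the area, whichever logarithms of $\Phi$ are chosen there. So \cite[Theorem 5.5]{JS}, which has only the terms of the poles, needs correction as it is printed.
\end{examp}

\begin{examp}
Let $M$ be the product of $G=\RR/\ZZ$ with the mapping torus of a matrix $\varphi\in SL(2,\ZZ)$ acting on $\RR^2/\ZZ^2$. The moment map is the projection to the base circle, and $M_c=\RR^2/\ZZ^2$. If a cocycle $\alpha$ is polynomial in $u$, then $\kappa(\alpha)$ is killed by a power of $\varphi^*-1$. For hyperbolic $\varphi$ such cocycles therefore give no nonzero class in $H^1(M_c)$. So the exponentials in $\cA_K(M)$ are needed.
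\end{examp}

\begin{examp}\label{x:mcduff}
Let $G=SU(2)\times SU(2)$, with $p_i=\frac12|X_i|^2$. We construct a compact connected quasi-Hamiltonian $G$-space $M$ and a regular value $c$ with the following properties.
\begin{enumerate}
\item[(a)] There is a closed $\eta\in\Omega_G(M)$ which vanishes near every deepest fixed manifold, although $\int_{M_c}\kappa(\eta)e^{\omega_c}\ne0$.
\item[(b)] The ring $H^*(M_c)$ is not generated by the images of the cocycles $\eta+g_1u_1+g_2u_2$ with $\eta\in\Omega_K(M)$ and $g_1,g_2$ invariant polynomials on $\fg$.
\end{enumerate}
The classes in (b) include the image of the Kirwan map and all the classes $\omega_q$ of \cite{BTW,Me}, since $b_q$ is cohomologous to $\sum_i(\partial q/\partial p_i)b_i$.

\emph{Construction.} The double $\mathbf D=SU(2)\times SU(2)$ of \cite{AMM} is a quasi-Hamiltonian $G$-space with moment map $(ab,a^{-1}b^{-1})$. Its cross-section is a cylinder lying over the diagonal of the square $\mathfrak A$. The antidiagonal circle $S\subset T$ fixes the cylinder, and $T/S$ rotates it freely. The fixed set $\mathbf D^S$ is a 2-torus.

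McDuff's construction of a non-Hamiltonian circle action \cite{Mc} provides a compact connected symplectic 6-manifold $Q$ with two boundary components and a semifree Hamiltonian circle action. Its moment map has connected levels. Its fixed set is a nonempty union of 2-tori in the interior. Near each end it is the product of an annulus with a symplectic 4-torus $\mathbb T^4$, the same at both ends. After rescaling its symplectic form, we can use $Q$ to replace a closed segment of the cross-section of $\mathbf D\times\mathbb T^4$. The part of a quasi-Hamiltonian space lying over the regular conjugacy classes is induced from its cross-section, as $G\times_T\Sigma$. So this replacement gives a compact connected quasi-Hamiltonian space $M_0$.

Let $M$ be the fusion product of $M_0$ with $G^{2g}$, where $g$ is large. Let $c=(c_1,c_2)$ be a regular value with $K=T$.

\emph{Proof of} (a). The quotient of the free part of $Q$ maps submersively onto an interval, with connected fibres. It therefore has a section which is constant near the ends. The orbits over this section determine a copy $\mathbf D_1\subset M_0$ of $\mathbf D$ which avoids the $G$-orbits of the fixed tori. Let $\eta$ be an equivariant Thom form of $\mathbf D_1\times G^{2g}$, supported close to it. The integral in (a) is the symplectic volume of the reduced space of $\mathbf D_1\times G^{2g}$. This is positive, the space being nonempty because the moment map of $G^{2g}$ is onto.

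At a point near the support of $\eta$, the stabilizer in $\ft$ is $0$, $\fs$, or the other Weyl conjugate of $\fs$. The corresponding fixed sets in $M$ are connected: for instance $M_0^S$ arises from $\mathbf D^S\times\mathbb T^4$ by inserting two copies of $Q$. They also contain $T$-fixed points. So none of them is deepest, which proves (a).

\emph{Proof of} (b). The $G$-orbit of a fixed torus of $Q$ is $C_1\times C_2\times\mathbb T^2$, with $C_i$ regular conjugacy classes in $SU(2)$. Let $x_i$ be the equivariant Chern class of the basic homogeneous line bundle on $C_i$. Along $C_1\times C_2$ the normal bundle of this submanifold has Euler class $\pm(x_1+x_2)^2$. Reduction gives an embedding $j:N_1\times N_2\times\mathbb T^2\to M_c$, where $N_i$ is the reduced space of $C_i\times SU(2)^{2g}$ at $c_i$. Let $\omega_i$ be the symplectic class of $N_i$. Then $j_*\omega_1\in H^6(M_c)$ restricts to $\pm(x_1+x_2)^2\omega_1$ on $N_1\times N_2$.

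Each $N_i$ is a moduli space of rank two parabolic bundles with two marked points. The codimensions of the unstable strata tend to infinity with $g$. So for large $g$ its cohomology agrees through degree 6 with that of the classifying space of the gauge group \cite{AB,Ni}. This is
\[
\CC[x_i,y_i,\omega_i]/(x_i^2-y_i^2)\otimes(\text{an exterior algebra on classes of degree }3),
\]
where $y_i$ is the equivariant variable of the $i$th circle of $K$. The image of the Kirwan map is generated by $x_i$, $y_i$ and the odd classes. In degrees at most 6 we can thus define a multiplicative map
\[
\rho:H^*(M_c)\to H^*(N_1\times N_2)\to\CC[s,w]
\]
by sending $x_i$ and $y_i$ to $s$, the odd generators to $0$, $\omega_1$ to $w$, and $\omega_2$ to $-w$. It takes $j_*\omega_1$ to $\pm4s^2w$.

Now let $\eta+g_1u_1+g_2u_2$ be a cocycle, so that $g_1\Phi^*b_1+g_2\Phi^*b_2$ is exact. Restrict this form to the 2-torus $\mathbf D_1^S\times\{e\}$ and to $X\in\fs$. There $\Phi^*b_2=-\Phi^*b_1$, and $\Phi^*b_1$ is $y_1$ times a nonzero class of degree one. Hence $g_1-g_2$ vanishes on the line $y_1=-y_2$, and by Weyl invariance also on $y_1=y_2$.

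On $N_1\times N_2$, the class of our cocycle is $g_1\omega_1+g_2\omega_2$ plus a class in the image of the Kirwan map. Indeed $u_i$ plus the 2-form of $C_i\times SU(2)^{2g}$ is a cocycle representing $\omega_i$. So $\rho$ takes the class of our cocycle into $\CC[s]$. Therefore $j_*\omega_1$ is not in the subring generated by such classes. By Theorem \ref{t:onto} it does lie in the image of $\kappa$, and \eqref{e:main} computes all its intersection numbers.
\end{examp}

\end{document}
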